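# Crossover critical behavior in the three-dimensional Ising model beyond the leading order in the interaction range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ising models with a large interaction range $R$ cross over from mean-field to fluctuation-induced critical behavior. Existing parameter-free predictions of this crossover are exact only for $R\to\infty$. Their leading correction has been conjectured to be of order $R^{-3}$ and has been described phenomenologically. We obtain this correction in closed form over the whole crossover range, on both sides of the critical temperature. It amounts to an explicit renormalization of the three Landau–Ginzburg coefficients. Including it reduces the error to order $R^{-6}$, up to logarithms, which is the best accuracy a one-parameter crossover function can have. We also prove that the effective susceptibility exponent above $T_c$ exceeds unity whenever the susceptibility is below a fixed multiple of $R^6$. This answers a question of Fisher on the classical side of the crossover.

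## I. Introduction

Asymptotic critical power laws hold only in a temperature interval whose width, the Ginzburg number $G$, depends on the system. For a three-dimensional Ising model with interaction range $R$ one has $G\propto R^{-6}$. Well outside this interval the behavior is classical.

Luijten and Binder simulated the crossover between the two regimes [1,2]. Kim, Anisimov, Sengers and Luijten [3] compared the data with a crossover Landau model without adjustable parameters. They found agreement above $T_c$ and systematic displacements below $T_c$. The finite-range correction to the coupling constant was estimated from simulations. They also recalled the question of Fisher [4] whether the effective exponent $\gamma^+_{\rm eff}$ can fall below unity, and found no evidence that it does.

The most complete theory is that of Pelissetto, Rossi and Vicari [5]. They showed, to all orders of perturbation theory, that the limit $R\to\infty$ is given by the crossover functions of continuum $\phi^4$ theory [6]. From a two-loop calculation they inferred corrections of order $R^{-3}$, which they regarded as not computable within the continuum theory. Caracciolo *et al.* [7] stated this behavior as a conjecture, confirmed it numerically for self-avoiding walks, and parametrized the corrections phenomenologically. On the rigorous side, the dynamics is known to converge to that of $\phi^4$ theory [8].

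Here we obtain two results.

1. The entire $R^{-3}$ correction is expressed through the continuum crossover functions and two lattice integrals, Eqs. (3.4) and (4.2). The derivation holds to all orders of perturbation theory. Its extension to $|T-T_c|/T\lesssim G$ uses the usual renormalization-group hypothesis, stated in Sec. II.
2. A lower bound on $\gamma^+_{\rm eff}-1$ is proved in Sec. V. This is a theorem and does not depend on the first result.

The idea of absorbing cutoff effects into the couplings is due to Symanzik [9], and has been used for three-dimensional lattice field theories by Moore and Arnold [10]. We implement it with the flow-equation method of Refs. [11]. Throughout, $O^*$ denotes an order of magnitude up to powers of logarithms.

## II. Crossover Functions and Renormalization-Group Matching

Consider the continuum theory with Hamiltonian density

$$\Delta A=\tfrac12a_0\tau\phi^2+\tfrac1{4!}u_0\phi^4+\tfrac12c_0(\nabla\phi)^2, \tag{2.1}$$

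where $\tau=(T-T_c)/T$ is measured from the true critical point. By dimensional analysis, the susceptibility, order parameter and correlation length are

$$\chi=\frac{F_\chi(x)}{a_0G},\qquad m=\Big(\frac{a_0G}{u_0}\Big)^{1/2}F_M(x),\qquad \xi^2=\frac{c_0F_\xi(x)}{a_0G}, \tag{2.2}$$

with

$$x=\tau/G,\qquad G=u_0^2/(a_0c_0^3). \tag{2.3}$$

A field $h$ enters through the second argument $hu_0^{1/2}(a_0G)^{-3/2}$. The functions $F$ are universal and have been computed by resummation [5,6].

We compare this theory with a cubic-symmetric cutoff theory

$$\mathcal S=\varepsilon^{-1}\Big[\tfrac12\int\psi D^{-1}\psi+\int W(\psi,\theta)\Big]. \tag{2.4}$$

Here $\varepsilon$ counts loops, $\theta$ is a temperature variable, and $W$ is analytic and even in $\psi$. We require three properties:

- (a) $1/\hat D(k)=k^2+O(k^4)$ is smooth near $k=0$.
- (b) With small momenta removed, $D$ is bounded and decays faster than any power of the distance, uniformly in $\varepsilon$.
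- (c) At $\theta=0$ the mass vanishes through one loop.

Integrate out the modes with $|k|>\mu$, using a smooth cutoff. Let $V_{L,l,n}$ be the coefficient of $\varepsilon^{L-1}\theta^l\psi^{2n}$ in the resulting interaction. By (b), these coefficients and their momentum derivatives are of order unity at a fixed small scale $\mu_0$. Below $\mu_0$ they obey the Polchinski equation. With combinatorial factors omitted, it reads

$$\partial_\mu V_{L,l,n}=\int d^3p\,\dot D(p)\,V_{L-1,l,n+1}(p,-p,\dots)+\sum V_{L',l',n'}\,\dot D\,V_{L'',l'',n''}. \tag{2.5}$$

The sum has $L'+L''=L$, $l'+l''=l$ and $n'+n''=n+1$. The kernel $\dot D$ is of order $\mu^{-3}$ and is supported at $|p|\sim\mu$. Since $V_{0,0,1}=0$, every coefficient on the right has a smaller value of $2L+l+n$ than the one on the left. We use induction on this number.

To $w$ momentum derivatives of $V_{L,l,n}$ assign the index

$$\omega=2n+2l+w+L-4. \tag{2.6}$$

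For momenta of order $\mu$ we first show that

$$\partial^wV_{L,l,n}=O^*(\mu^{-\omega}). \tag{2.7}$$

By the induction hypothesis, both terms in Eq. (2.5) are $O^*(\mu^{-\omega-1})$. For $\omega\ge0$, integration downward from $\mu_0$ gives the bound. For $\omega<0$ the only nonzero zero-momentum coefficient is the one-loop mass, which by (c) can be integrated upward from zero. Taylor's formula then gives the bound at nonzero momenta.

The renormalized continuum theory obeys the same equation and bounds, with $\hat D=k^{-2}$. Let $\delta V$ be the difference between the two interactions. We claim that the continuum parameters can be chosen so that

$$\partial^w\delta V_{L,l,n}=O^*(\mu^{2-\omega}). \tag{2.8}$$

Subtract the two flow equations. Each term contains either an earlier $\delta V$ or the difference of the two kernels, which by (a) is smaller than $\dot D$ by a factor $\mu^2$. Hence

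$$\partial_\mu\partial^w\delta V=O^*(\mu^{1-\omega}).$$

For $\omega\ge2$, downward integration gives Eq. (2.8). For $\omega\le1$ the right side is integrable at $\mu=0$. The zero-momentum coefficient then has a limit as $\mu\to0$, and Eq. (2.8) follows if that limit vanishes.

Odd derivatives vanish at zero momentum, and cubic symmetry makes the term with $n=1$, $w=2$ isotropic. The complete list of coefficients with $\omega\le1$ is therefore

$$\psi^2\ \ (L\le3);\qquad \theta\psi^2,\ \ \psi^4,\ \ (\nabla\psi)^2\ \ (L\le1). \tag{2.9}$$

These are exactly the parameters of the continuum theory. Each parameter enters its own coefficient additively and affects no earlier one. All the limits can thus be set to zero in turn, which completes the induction.

The first entry of Eq. (2.9) only locates the critical point. The other three require a one-loop calculation. The one-loop self-energy is momentum independent, so the gradient coefficient is unchanged. The one-loop potential is $\frac12\varepsilon\int\ln(1+W''\hat D)$, with small momenta removed. Subtracting its continuum counterpart and letting $\mu\to0$, we find that the coefficients of $\theta\psi^2$ and $\psi^4$ are to be read from

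$$W+\tfrac12I_1W''-\tfrac14I_2(W'')^2, \tag{2.10}$$

where

$$I_1=\varepsilon\int\frac{d^3k}{(2\pi)^3}\hat D,\qquad I_2=\varepsilon\int\frac{d^3k}{(2\pi)^3}\big(\hat D^2-k^{-4}\big). \tag{2.11}$$

On a lattice, $\hat D$ is taken to vanish outside the Brillouin zone.

To interpret Eq. (2.8), measure $k$, $\theta$ and $\psi$ in units of $\mu$, $\mu^2$ and $(\varepsilon\mu)^{1/2}$. A coupling then has size $(\varepsilon/\mu)^{L+n-1}$, and its two versions differ by

$$O^*\big(\mu^2(\varepsilon/\mu)^{L+n-1}\big). \tag{2.12}$$

The remaining propagators also differ by the relative amount $\mu^2$. In the crossover region $\theta\sim\varepsilon^2$, and we take $\mu\sim\varepsilon$. The two theories then agree up to a relative error $O^*(\varepsilon^2)$ at every order of perturbation theory. Since the bound holds for all $n$, this includes expansions about a nonzero order parameter.

To reach the critical point we stop the flow at a large fixed multiple of $\varepsilon$, where the coupling is still weak. We then make the usual hypothesis: the subsequent flow to the Ising fixed point depends smoothly on the couplings, with only temperature and field relevant. A change $O^*(\varepsilon^2)$ of the couplings then shifts $T_c$ and changes observables at fixed $\tau$ by the relative amount $O^*(\varepsilon^2)$. This is the only nonperturbative input.

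## III. Application to the Three-dimensional Ising Model

The equivalent-neighbor model has the Boltzmann weight

$$\exp\Big[\tfrac12K\sum_{x,y}J(x-y)\sigma_x\sigma_y+h\sum_x\sigma_x\Big]. \tag{3.1}$$

Here $J(x)=1/q$ on the $q$ sites with $0<|x|\le R_m$, and $J=0$ elsewhere. We write

$$R^2=\sum_x|x|^2J(x),\qquad c=R^2/6,\qquad \varepsilon=c^{-3/2},\qquad \tau=1-K/K_c.$$

For large ranges $q\simeq9.013R^3$, and there is a constant $\kappa>0$ such that [12]

$$1-\hat J(k)\ge\kappa\min(1,R^2k^2). \tag{3.2}$$

The partition function is the Gaussian average of $\prod_x2\cosh(K^{1/2}\psi_x+h)$ with covariance $J$. If the average is read as the operator $\exp(\frac12\partial J\partial)$, positivity of $\hat J$ is not needed. Shift $\psi$ by $hK^{-1/2}$ and measure lengths in units of $c^{1/2}$. This gives Eq. (2.4) with

$$\hat D=\frac{\hat J}{1-\hat J},\qquad W=\tfrac12(1-K)\psi^2+\tfrac1{12}K^2\psi^4-\tfrac1{45}K^3\psi^6+\cdots. \tag{3.3}$$

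The field couples to $\phi=K^{-1/2}\psi$, and $m=\langle\phi\rangle-h/K$. In the crossover region the term $h/K$, and the replacement of $K$ by $K_c$ in $\phi$, are of relative order $\varepsilon^2$.

Property (a) is immediate. For (b), write $\hat D=\hat J+\hat J^2/(1-\hat J)$. The first term has finite range. Away from $k=0$, the second term and its derivatives are uniformly integrable, by Eq. (3.2) and Parseval's identity.

We have $W''=1-K+K^2\psi^2-\frac23K^3\psi^4+\cdots$. To first order in $\varepsilon$, Eq. (2.10) gives

$$\text{coefficient of }\tfrac12\psi^2:\quad (1-K)(1-I_2)+K^2I_1,$$

$$\text{coefficient of }\tfrac1{4!}\psi^4:\quad 2K^2-8I_1-6I_2.$$

Thus (c) holds with $\theta=1+I_1-K$. We recover the known shift $K_c=1+I_1+O^*(\varepsilon^2)$ [5,13].

Substituting $K=K_c(1-\tau)$, the two coefficients become $(1-I_1-I_2)\tau$ and $2(1-2I_1-3I_2)$. Passing from $\psi$ to $\phi$ multiplies the quadratic terms by $K_c$ and the quartic term by $K_c^2$. We obtain

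$$\boxed{\,a_0=1-I_2,\qquad u_0=2(1-3I_2),\qquad c_0=\tfrac16R^2(1+I_1)\,} \tag{3.4}$$

and hence

$$G=\frac{864}{R^6}(1-\lambda),\qquad \lambda=3I_1+5I_2. \tag{3.5}$$

With these coefficients, Eq. (2.2) holds with relative error $O^*(R^{-6})$ for $\tau/G$ in any bounded interval.

The integrals can be expressed through the return probabilities $P_n=J^{*n}(0)$:

$$I_1=\sum_{n\ge1}P_n,\qquad I_2=\lim_{n\to\infty}\Big[\sum_{j\le n}(j-1)P_j-\frac{2\varepsilon\sqrt n}{(4\pi)^{3/2}}\Big]. \tag{3.6}$$

For $R\to\infty$, overlaps of spheres give $qP_n=0,\ 1,\ \frac{15}{32},\ \frac{34}{105}$ for $n=1,\dots,4$. For larger $n$, the expansion $\ln\hat J=-k^2/10-k^4/700-k^6/23625-\cdots$, with $k$ in units of $1/R_m$, gives

$$qP_n\simeq2.97355\,n^{-3/2}\Big(1-\frac{15}{28n}+\frac{95}{2016n^2}\Big).$$

Summing with zeta functions, we find

$$I_1\simeq0.497R^{-3},\qquad I_2\simeq-1.54R^{-3},\qquad \lambda\simeq-6.21R^{-3}. \tag{3.7}$$

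The first value agrees with Luijten's estimate $0.498(2)$ from the critical temperatures [2]. For the full accuracy $O^*(R^{-6})$, one should use the lattice sums (3.6) instead of these limits.

## IV. Results of Analysis

The effective exponents are the logarithmic derivatives

$$\gamma_{\rm eff}=-\frac{d\ln\chi}{d\ln|\tau|},\qquad \beta_{\rm eff}=\frac{d\ln m}{d\ln|\tau|},\qquad \nu_{\rm eff}=-\frac{d\ln\xi}{d\ln|\tau|}. \tag{4.1}$$

Let a subscript $\infty$ denote the prediction of Ref. [5], which is Eq. (2.2) with $I_1=I_2=0$. Expanding Eq. (2.2) gives the complete correction functions:

$$\begin{aligned}
\chi/\chi_\infty&=1+I_2-\lambda(\gamma_{\rm eff}-1),\\
m/m_\infty&=1+I_2+\lambda(\beta_{\rm eff}-\tfrac12),\\
\xi^2/\xi^2_\infty&=1+I_1+I_2-\lambda(2\nu_{\rm eff}-1).
\end{aligned} \tag{4.2}$$

The errors are $O^*(R^{-6})$, and the exponents on the right are the universal functions of $\tau/G$. Thus the leading correction is of order $R^{-3}$ and carries no logarithm, as conjectured. There is no $R^{-2}$ term of the kind used in Refs. [2,3].

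Letting $\tau\to0$ gives the range dependence of the critical amplitudes, listed in Table I in the notation of Ref. [3]. The numerical values use $\gamma=1.2371$, $\beta=0.3264$, $\nu=0.6300$ and $\Delta_s=0.523$ [14].

**Table I.** Finite-range corrections to the Ginzburg number and the critical amplitudes.

| Quantity | Leading power | Relative correction | Value for large $R$ |
|---|---|---|---|
| $G$ | $R^{-6}$ | $-\lambda$ | $+6.21R^{-3}$ |
| $\Gamma_0^\pm$ | $R^{6(1-\gamma)}$ | $I_2-(\gamma-1)\lambda$ | $-0.07R^{-3}$ |
| $B_0$ | $R^{6\beta-3}$ | $I_2+(\beta-\frac12)\lambda$ | $-0.46R^{-3}$ |
| $(\xi_0^\pm)^2$ | $R^{8-12\nu}$ | $I_1+I_2-(2\nu-1)\lambda$ | $+0.57R^{-3}$ |
| $\Gamma_1^\pm,\ B_1$ | $R^{6\Delta_s}$ | $\Delta_s\lambda$ | $-3.25R^{-3}$ |

The correction to $G$ is substantial, about 22% at $q=250$. The correction to $\Gamma_0^\pm$ nearly cancels. The correction to $\Gamma_1^+$ is negative, in qualitative agreement with the change of sign found at short range [2].

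Finite range displaces all the effective-exponent curves by the same amount along $\ln|\tau|$. The unequal displacements reported in Ref. [3] therefore cannot be a leading finite-range effect.

We have two independent checks of these formulas.

**Spherical model.** For $N$-component spins, $\ln\cosh z$ is replaced by

$$\frac{z^2}2-\frac{z^4}{4(N+2)}+\frac{z^6}{3(N+2)(N+4)}-\cdots,$$

and traces appear in Eq. (2.10). This leaves $a_0$ and $c_0$ unchanged and gives

$$u_0=\frac6{N+2}\Big(1-\frac{N+8}{N+2}I_2\Big). \tag{4.3}$$

For $N\to\infty$ the exact equation for $y=1/\chi$ is $\int d^3k\,(2\pi)^{-3}[y+K(1-\hat J)]^{-1}=1$. Its expansion in the crossover region is

$$(1-I_2)\tau=y+(1-I_2)\frac{y^{1/2}}{4\pi c_0^{3/2}},$$

with relative error $O(\varepsilon^2)$. This is the continuum equation $a_0\tau=y+(Nu_0/6)\,y^{1/2}/(4\pi c_0^{3/2})$ with our coefficients. The check is nonperturbative and extends to $\tau=0$.

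**Classical limit.** For an octahedral domain of $V$ sites including the origin, Ref. [7] gives the relative correction $-0.058545\,\varepsilon$ to $\xi^2$ at $\tau\gg G$. For that domain $VP_1=VP_2=1$ and $VP_n\simeq2.6771\,n^{-3/2}(1-25/56n)$. Equation (3.6) then gives $I_1+I_2\simeq-0.0586\,\varepsilon$, in agreement. The same constant is quoted there for the susceptibility. In our normalization it belongs to $K\chi$, while the constant for $\chi$ is $I_2$, as the spherical model confirms.

The result can also be continued outside the critical region. Take $\mu\sim|\tau|^{1/2}\gg\varepsilon$ in Eq. (2.12). The $L$-loop contributions of the two theories then differ by the relative amount $|\tau|(\varepsilon/|\tau|^{1/2})^L$, which is at most $\varepsilon^2$ for $L\ge2$. It therefore suffices to restore the tree and one-loop differences.

These follow from the one-loop lattice equation of state

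$$h=\operatorname{artanh}m-Km+\frac{m\,\mathcal P\big(K(1-m^2)\big)}{1-m^2},\qquad \mathcal P(z)=\sum_nP_nz^n. \tag{4.4}$$

Above $T_c$ we obtain

$$\frac1\chi=\frac{a_0G}{F_\chi(\tau/G)}+\Big[\mathcal P(1-\tau)-I_1(1-\tau)+\frac{\varepsilon\tau^{1/2}}{4\pi}+I_2\tau\Big]. \tag{4.5}$$

The bracket is $O(\varepsilon\tau^{3/2})$. Since $\gamma<3/2$, it does not disturb the critical behavior. Equation (4.5) thus has relative error $O^*(R^{-6})$ uniformly from $T_c$ to infinite temperature.

No further rescaling can remove the terms of order $R^{-6}$. Already at tree level, $m^2=3|\tau|(1-\frac95G|x|+\cdots)$. This relative correction grows with $|x|$, whereas a rescaling of $m$ and $\tau$ produces a bounded one.

## V. Effective Susceptibility Exponent above $T_c$

**Theorem.** *Let $b=\chi^{1/2}/q$. There are constants $b_0,A_0>0$, independent of the range and the temperature, such that for $K<K_c$*

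$$\gamma^+_{\rm eff}\ge1+A_0b\qquad\text{whenever } b\le b_0. \tag{5.1}$$

The condition $\chi\le b_0^2q^2$ covers all temperatures down to a point of the crossover curve that does not recede as $R\to\infty$. Since $b\ge1/q$, choosing $b_0$ small allows us to assume that $q$ is large.

Let $g(x)=\langle\sigma_0\sigma_x\rangle$, and let a dot denote $d/dK$. For $K<K_c$ the correlations are continuous in $K$ and $g$ decays exponentially. Moreover, $\chi\to\infty$ as $K\to K_c$ [15]. Define

$$p=\dot\chi/\chi^2,\qquad B=(g*J*g)(0),\qquad X=\|g-\delta\|_2^2,\qquad S=(q^{-1/2}+X^{1/2})^2.$$

By the Schwarz inequality, $X\le S$ and $(g*J*g)(x)\le S$ for all $x$.

### A. Two-sided bound on the derivative

We first show that $U=g*J*g-\dot g$ satisfies

$$0\le U\le B\,g*g,\qquad 1-B\le p\le\min(1,\,1-B+3S^2). \tag{5.2}$$

The bounds on $U$ are the Lebowitz inequality and Aizenman's tree bound [16]. The last bound is an Ising counterpart of the skeleton inequalities of Brydges, Fröhlich and Sokal [17].

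Work in a finite volume. Let $g_A$ be the correlation function with the sites of $A$ deleted, set to zero if an argument lies in $A$. Let $\mathbb P^{ab}$ be the law of two independent random currents with sources $\{a,b\}$ and $\emptyset$. Let $C$ be the cluster of $a$ in their sum. The switching lemma and conditioning on $C$ give [16]

$$\langle\sigma_a\sigma_b\sigma_c\sigma_d\rangle-g(a,c)g(b,d)=g(a,b)\,\mathbb E^{ab}g_C(c,d)+(b\leftrightarrow d), \tag{5.3}$$

$$g(a,b)\,\mathbb P^{ab}(w\in C)=g(a,w)g(w,b). \tag{5.4}$$

Setting $a=b=w$ in Eq. (5.3) gives

$$\mathbb E^{ww}g_C(c,d)=g(c,d)-g(c,w)g(w,d). \tag{5.5}$$

We also need [18]

$$g(a,b)\,\mathbb P^{ab}(w,z\in C)\le g(a,w)g(w,z)g(z,b)+(w\leftrightarrow z). \tag{5.6}$$

To verify it, switch between $a$ and $w$ and condition on the cluster of $z$. The left side becomes $g(a,w)g(w,b)-\mathbb E^{zz}[g_C(a,w)g_C(w,b)]$. Now use Eq. (5.5) and the inequality $st-s't'\le(s-s')t+s(t-t')$, valid for $0\le s'\le s$ and $0\le t'\le t$.

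By the Griffiths inequality, the left side of Eq. (5.5) is at most $g_{\{w\}}(c,d)$. Deleting sites one at a time therefore gives

$$0\le g(c,d)-g_A(c,d)\le\sum_{w\in A}g(c,w)g(w,d). \tag{5.7}$$

Apply this to $A=C\setminus\{w\}$ in the lattice with $w$ deleted, and use $\mathbb P^{ww}(z\in C)=g(w,z)^2$. Equation (5.5) then yields

$$g(c,d)-g_{\{w\}}(c,d)\ge g(c,w)g(w,d)-\sum_{z\ne w}g(w,z)^2g(c,z)g(z,d).$$

Use this bound for each successive deletion, and control the effect of the earlier deletions on its first term by Eq. (5.7). The result is

$$\begin{aligned}g(c,d)-g_A(c,d)\ge{}&\sum_{w\in A}\Big[g(c,w)g(w,d)-\sum_{z\ne w}g(w,z)^2g(c,z)g(z,d)\Big]\\&-\sum_{\substack{w,z\in A\\ w\ne z}}g(c,w)g(w,z)g(z,d).\end{aligned} \tag{5.8}$$

By Eq. (5.3),

$$U(b,d)=\tfrac12\sum_{a,c}J(a-c)\Big\{g(a,b)\,\mathbb E^{ab}\big[g(c,d)-g_C(c,d)\big]+(b\leftrightarrow d)\Big\}.$$

Insert Eqs. (5.7) and (5.8), average with Eqs. (5.4) and (5.6), and pass to infinite volume by dominated convergence. This gives $0\le U\le B\,g*g$ and

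$$\chi^{-2}\sum_xU(x)\ge B-BX-2\sum_{z\ne0}g(z)^2(g*J*g)(z)\ge B-3S^2.$$

Since $p=1-\chi^{-2}\sum_xU(x)$, Eq. (5.2) follows.

### B. Size of the fluctuation term

We next find positive constants $b_1,A_1,A_2$ such that

$$A_2b-2/q\le B\le S\le A_1b\qquad(b\le b_1). \tag{5.9}$$

Put $s=\ln\chi$, so that $\dot s=p\chi$. Consider the largest interval starting at $s=0$ on which $S\le0.01$ and $\int S\,ds\le0.01$. On this interval $0.99\le p\le1$. All constants below are absolute.

Fix $k$, and set $\Pi=1-\hat J(k)$ and $v=\hat g(k)/\chi\in[0,1]$. Equation (5.2) implies

$$\sum_x(1-\cos k\cdot x)\,U(x)\le B(\chi^2-\hat g^2),$$

and hence

$$-\dot v\ge\chi\big[\Pi v^2+(1-v)(v-2B)\big].$$

While $v\ge0.1$, the ratio $z=(1-v)/v$ therefore satisfies $dz/ds\ge\Pi+(1-20S)z$. This gives $z\ge e^{-0.2}\,\Pi(\chi-1)$. Once $v$ has reached $0.1$, it cannot rise above that value. Consequently

$$\hat g(k)\le\chi/10\qquad\text{if }\ \Pi(\chi-1)\ge12. \tag{5.10}$$

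We now split Fourier space as in Nash's heat-kernel argument. With $f=g-\delta\ge0$ and $\dot g\le g*J*g$, we have

$$\dot X\le2\langle f,J\rangle+4\langle f,J*f\rangle+2\int\hat J\hat f^3\le\frac1q+7X+2\int\hat g\hat f^2,$$

where the integrals are normalized over the Brillouin zone.

Up to any fixed value $\chi_1$ of $\chi$, this gives $X\le{\rm const}/q$. Take $\chi_1\ge100$ so large that $12/(\chi_1-1)<\kappa$. For $\chi\ge\chi_1$, Eq. (3.2) shows that the set of $k$ not covered by Eq. (5.10) has measure at most ${\rm const}/(q\chi^{3/2})$. On that set $\hat g\hat f^2\le\chi^3$. Hence

$$\frac{dX}{ds}\le\frac X3+{\rm const}\,\frac{e^{s/2}}q.$$

Integration gives $S\le A_1b$, and therefore $\int S\,ds\le2A_1b$. By continuity, the interval extends at least to $b_1=1/(400A_1)$.

For the lower bound, let $M=\sum_x|x|^2g(x)$. From $\dot g\le g*J*g$ we obtain

$$\frac d{dK}\frac M{\chi^2}\le R^2+2(1-p)\chi\,\frac M{\chi^2}.$$

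Here $K\le1/0.99$ and $\int2(1-p)\chi\,dK\le0.03$, so $M\le2R^2\chi^2$. At least half of the sum $\chi$ therefore comes from $|x|\le2R\chi^{1/2}$.

Cover this ball by at most ${\rm const}\,\chi^{3/2}$ disjoint cubes $Q$ of diameter at most $R_m$. The Schwarz inequality gives

$$qB\ge\sum_Q\Big(\sum_{x\in Q}g(x)\Big)^2-1-X\ge A_2\chi^{1/2}-2.$$

This proves Eq. (5.9).

### C. Completion of the proof

Use $y=1/\chi$ as the variable, so that $p=-\dot y$. Let $y_1=(b_1q)^{-2}$, and choose $\Lambda\ge1$ with $A_2\Lambda-2\ge A_1+1$. Take $b\le b_1/\Lambda$.

For $y_1\le y'\le y$, the Griffiths inequality gives $B(y')\ge B(y)$. For $y_1\le y'\le y/\Lambda^2$, Eq. (5.9) and $1/q\le b$ give the stronger bound $B(y')\ge B(y)+b$.

On $[y_1,y]$ we use $1/p\ge2-p\ge1+B-3S^2$. Closer to the critical point we use only $p\le1$. Then

$$K_c-K\ge y+(y-y_1)B(y)+\Big(\frac y{\Lambda^2}-y_1\Big)b-3A_1^2\,y\,b^2\ln\frac y{y_1}.$$

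Since $y_1/y=b^2/b_1^2$ and $p\ge1-B$, we obtain

$$\gamma^+_{\rm eff}=\frac{(K_c-K)\,p}y\ge(1-B)\Big[1+B+\frac b{\Lambda^2}-O\Big(b^2\ln\frac1b\Big)\Big].$$

Finally $B\le A_1b$, so Eq. (5.1) holds with $A_0=1/(2\Lambda^2)$ once $b_0$ is small enough. ∎

## VI. Discussion

The crossover of the medium-range Ising model is governed by a single universal equation of state through one more order in $R^{-3}$ than previously established. At this order the microscopic interaction enters only through $R$, $I_1$ and $I_2$. The correction functions need no fitting, and the error of the parameter-free prediction falls from $O(R^{-3})$ to $O^*(R^{-6})$.

Two limitations remain. First, the correction to $G$ is about $56/q$, so the expansion is not quantitative for the first few neighbor shells. Second, the theorem does not cover $\chi>b_0^2q^2$. For large $R$, Eq. (2.2) reduces Fisher's question in that region to the universal function $F_\chi$. Resummed series give $\gamma^+_{\rm eff}>1$ there [5,6], but this has not been proved.
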